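# A short proof of Szegő–Widom asymptotics for Chebyshev rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichinger, Lukić and Young proved Szegő–Widom asymptotics for Chebyshev and residual rational functions on regular Parreau–Widom subsets of the real line that satisfy the Direct Cauchy Theorem. We deduce their theorem from one inequality that holds in every degree. The inequality follows from the Hahn–Banach theorem and the open mapping theorem for holomorphic functions. The proof uses no alternation theory, auxiliary finite-gap sets, root asymptotics or Abel map. It also allows conjugate pairs of complex poles, and poles that approach the set. The same duality gives a short proof of their root asymptotics.

## 1. Statements

### 1.1. The rational extremal problem

Let $E\subsetneq\overline{\mathbb R}=\mathbb R\cup\{\infty\}$ be compact and non-polar. Let $G(z,c)$ be the Green function of $\Omega=\overline{\mathbb C}\setminus E$. The set $E$ is *regular* if $G(z,c)\to0$ as $z\to E$.

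A *divisor* will mean a finitely supported function $D:\Omega\to\{0,1,2,\dots\}$ with $D(\bar c)=D(c)$. The symmetry is automatic when the support is real. Put
$$\deg D=\sum_c D(c),\qquad G_D=\sum_c D(c)\,G(\cdot,c).$$
A meromorphic function has *poles bounded by $D$* if its pole order at each point $c$ is at most $D(c)$. Let $L(D)$ be the space of rational functions with poles bounded by $D$; in particular, they have no poles on $E$.

Fix $x\in\overline{\mathbb R}\setminus E$ and let $d=D(x)$. Put $r_x(z)=1/(x-z)$ if $x$ is finite, and $r_\infty(z)=z$. For $h$ with poles bounded by $D$, define
$$\ell(h)=\lim_{z\to x}\frac{h(z)}{r_x(z)^d}.$$
The extremal problem is
$$m=\max\{\operatorname{Re}\ell(F):F\in L(D),\ \|F\|_E\le1\}.\tag{1}$$
This is the Chebyshev problem when $d>0$ and the residual problem when $d=0$. An extremal function $F$ exists by compactness. Its uniqueness is part of Lemma 1 below.

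### 1.2. Widom's extremal problem

Let $p:\mathbb D\to\Omega$ be a universal covering map, with deck group $\Gamma$. A *character* is a homomorphism from $\Gamma$ to the unit circle. With pointwise convergence, the characters form a compact metrizable group. Define
$$S(\alpha)=\{f\text{ holomorphic on }\mathbb D:\ |f|\le1,\ f\circ\gamma=\alpha(\gamma)f\text{ for all }\gamma\in\Gamma\},$$
$$w(\alpha,\zeta)=\max_{f\in S(\alpha)}|f(\zeta)|.$$
The maximum exists by Montel's theorem. A *Widom maximizer* for $(\alpha,\zeta)$ is a function $W\in S(\alpha)$ with $W(\zeta)=w(\alpha,\zeta)$.

A regular set is *Parreau–Widom* if the values of $G(\cdot,c)$ at its critical points have a finite sum. We use the same definition of the *Direct Cauchy Theorem* (DCT) as [ELY]: the function $\alpha\mapsto w(\alpha,\zeta_0)$ is continuous for some $\zeta_0\in\mathbb D$.

Given $(D,x)$, choose $\zeta\in p^{-1}(x)$. Since $\mathbb D$ is simply connected, there is a unique holomorphic function $B$ on $\mathbb D$ with
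$$|B|=e^{-G_D\circ p},\qquad b:=\big(B\cdot(r_x\circ p)^d\big)(\zeta)>0.\tag{2}$$
It is the product of the complex Green functions of the poles, and it vanishes to order $D(c)$ over each $c$. Since $|B|$ is $\Gamma$-invariant, $B\in S(\chi)$ for a character $\chi$. Let $W$ be a Widom maximizer for $(\chi,\zeta)$.

Changing the lift $\zeta$ multiplies $B$ and $W$ by the same unimodular constant, so this choice does not affect the statements below. For a sequence $(D_n,x_n)$ we write $F_n,\zeta_n,B_n,\chi_n,W_n$ for the corresponding objects.

### 1.3. Results

**Theorem A (Szegő–Widom asymptotics).** *Let $E$ be a regular Parreau–Widom set satisfying DCT. Suppose that the points $x_n\in\overline{\mathbb R}\setminus E$ do not accumulate on $E$, and that*
$$G_{D_n}(z)\to\infty\quad\text{for every }z\in\Omega.\tag{3}$$
*Then, uniformly on compact subsets of $\mathbb D$,*
$$B_n\cdot(F_n\circ p)-\tfrac12W_n\longrightarrow0.$$

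The main theorem of [ELY] (Theorem 1.10 in the 2021 arXiv version) has this conclusion, with (3) replaced by the following hypothesis.

> **(H)** $\deg D_n=n$, all $D_n$ are supported in one compact set $K\subset\overline{\mathbb R}\setminus E$, and $\mu_n=\frac1n\sum_cD_n(c)\delta_c$ converges weakly to a measure $\mu$.

Under (H) we have $G_{D_n}(z)\ge n\inf_{c\in K}G(z,c)\to\infty$. So Theorem A contains their theorem in full.

We also reprove the other asymptotic theorem of [ELY] (Theorem 1.9 there), although Theorem A does not need it. Let $\operatorname{ord}_tF$ be the order of $F$ at $t$, positive at zeros and negative at poles. Let $\omega(\cdot,c)$ be harmonic measure for $\Omega$.

**Theorem B (root asymptotics).** *Let $E$ be non-polar, assume (H), and suppose that the points $x_n$ do not accumulate on $E$. Then, locally uniformly on $\mathbb C\setminus\mathbb R$,*
$$\frac1n\log|F_n(z)|\to\int G(z,c)\,d\mu(c).$$
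*Moreover, the generalized zero counting measures $\nu_n=\frac1n\sum_t\big(D_n(t)+\operatorname{ord}_tF_n\big)\delta_t$ converge weakly to $\rho=\int\omega(\cdot,c)\,d\mu(c)$.*

Theorem A follows by a normal families argument from the next statement, which involves no limit.

**Theorem C.** *Let $E$ be regular, and let $D$ and $x$ be arbitrary. The function $Q=2B\cdot(F\circ p)$ is holomorphic on $\mathbb D$, has character $\chi$, and satisfies*
$$|Q|\le1+|B|^2\ \text{ on }\mathbb D,\qquad Q(\zeta)\ge w(\chi,\zeta).\tag{4}$$

### 1.4. Earlier proofs, and what is new

Widom [W1] introduced asymptotics of this kind. For Chebyshev polynomials of real sets, they were proved by Christiansen, Simon and Zinchenko [CSZ1] in the finite-gap case. Christiansen, Simon, Yuditskii and Zinchenko [CSYZ] then treated regular Parreau–Widom sets with DCT. Residual polynomials were treated in [CSZ2], and rational functions in [ELY]. Recent work [AZ, DZ] extends the norm bounds, and [DZ] also proves asymptotics for an interval with isolated points added.

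The only proof I know of the rational theorem is that of [ELY], which follows the method of [CSYZ]. It has five stages:

1. Locate the zeros and extreme points of $F_n$ by Markov correction arguments.
2. Describe the sets $E_n=F_n^{-1}([-1,1])$ and the harmonic measures of their bands.
3. Prove root asymptotics, and deduce that the parts of $E_n$ in the gaps of $E$ shrink to points.
4. Compare the Green functions of $E$ and $E_n$ to identify the limit functions as Blaschke products.
5. Quote the theorem that these Blaschke products are Widom maximizers ([CSYZ, Theorem 5.1]; see also [VY]), which relies on the generalized Abel map.

**The new ingredient is the second inequality in (4).** It comes from Lemma 2 and replaces all five stages, because the limit functions can now be shown to be extremal without being computed. (Accordingly, we do not recover the intermediate description of those limits in stage 4.)

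The inequality appears to be new even for the monic Chebyshev polynomials $T_n$ of a regular compact set $E\subset\mathbb R$. There it reads
$$\|T_n\|_E\le\frac{2\operatorname{cap}(E)^n}{w(\chi_n,\zeta)}\qquad\text{for every }n,$$
where $p(\zeta)=\infty$. Under the Parreau–Widom and DCT conditions, [CSYZ, Theorem 1.3] shows that the ratio of the two sides tends to $1$.

The remaining ideas are known, and we include their short proofs. The dual measure is the classical extremal signature [RS]. Such measures were recently used in [BERW] to bound Chebyshev norms on an arc from below, whereas we use them for an upper bound. The first inequality in (4) is Schiefermayr's form of the Bernstein–Walsh inequality [S], also used in [ELY]. Lemma 4 is Fisher's uniqueness argument [F] as adapted in [CSYZ, Theorem 2.1]. The multiplication by $e_n$ in Section 4 is as in [CSYZ, Lemma 3.4]. Passing from extremal values to extremal functions by uniqueness follows [W1, CSZ1].

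Only textbook facts are used without proof.

## 2. The dual measure

Problem (1) is Möbius invariant. Indeed, if $\phi\in\mathrm{PSL}(2,\mathbb R)$, then $r_{\phi(x)}\circ\phi$ and $r_x$ are elements of $\mathrm{PSL}(2,\mathbb R)$ that send $x$ to $\infty$. Hence $r_{\phi(x)}\circ\phi=Ar_x+A'$ with $A>0$, and a change of coordinate only multiplies $\ell$ by a positive constant.

In Lemmas 1 and 2 we use $r_x$ itself as the coordinate, which leaves $\ell$ and $m$ unchanged. Thus
$$x=\infty,\qquad E\subset\mathbb R,\qquad \ell(h)=\lim_{z\to\infty}z^{-d}h(z).$$
Write $h^*(z)=\overline{h(\bar z)}$, so that $\ell(h^*)=\overline{\ell(h)}$. For a finite measure $\tau$ on $E$, put
$$\widehat\tau(z)=\int\frac{d\tau(t)}{t-z},\qquad z\in\Omega.$$

**Lemma 1.** *There is a real measure $\sigma$ on $E$ of total variation $m$ with the following properties.*

*(a) $\widehat\sigma$ vanishes to order at least $D(c)$ at each finite $c\in\Omega$, and $\widehat\sigma(z)=-z^{-d-1}+O(z^{-d-2})$ at infinity.*

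*(b) Every extremal function for (1) satisfies $F\,\widehat\sigma=\widehat{|\sigma|}$. In particular, $F$ is unique and $F=F^*$.*

*Proof.* The norm of $\ell$ on the subspace $L(D)\subset C(E)$ is $m$. By the Hahn–Banach and Riesz theorems, there is a complex measure $\sigma$ of total variation $m$ with
$$\ell(f)=\int f\,d\sigma\qquad(f\in L(D)).\tag{5}$$
Applying (5) to $f^*\in L(D)$ shows that $\bar\sigma$ also satisfies (5). Hence so does $\operatorname{Re}\sigma$, whose total variation is at most $m$ and therefore equal to $m$. So we may take $\sigma$ real.

(a) Apply (5) to $(t-c)^{-j}$ for $1\le j\le D(c)$. Since $\ell$ annihilates these functions, the first $D(c)$ Taylor coefficients of $\widehat\sigma$ at $c$ vanish. Likewise, $\int t^j\,d\sigma$ equals $0$ for $0\le j<d$ and equals $1$ for $j=d$. This gives the expansion at infinity.

(b) We have $|F|\le1$ on $E$ and $\operatorname{Re}\int F\,d\sigma=m=|\sigma|(E)$. Hence $F\,d\sigma=d|\sigma|$. For finite $z\in\Omega\setminus\operatorname{supp}D$, the function
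$$t\mapsto\frac{F(t)-F(z)}{t-z}$$
lies in $L(D)$ and is $O(t^{d-1})$ at infinity. By (5), its integral against $\sigma$ is zero. This says that $\widehat{|\sigma|}(z)=F(z)\widehat\sigma(z)$. Since $\widehat\sigma\not\equiv0$ by (a), this identity determines $F$ and shows that $F=F^*$. ∎

## 3. Proof of Theorem C

The next lemma is the heart of the paper. It says that admitting all meromorphic functions on $\Omega$ as competitors in (1) gains at most a factor of $2$.

**Lemma 2.** *Let $h$ be meromorphic on $\Omega$ with poles bounded by $D$. If $\limsup_{z\to t}|h(z)|\le1$ for every $t\in E$, then $|\ell(h)|\le2m$.*

*Proof.* Suppose that $|\ell(h)|>2m$. Multiply $h$ by a suitable constant of modulus slightly less than $1$, and then replace it by $(h+h^*)/2$. We may thus assume that
$$h=h^*,\qquad \ell(h)>2m,\qquad |h|\le1\ \text{ on }V\setminus E,$$
where $V=\{z:\operatorname{dist}(z,E)<\varepsilon\}$ for some $\varepsilon>0$.

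Put $g=h\widehat\sigma$. By Lemma 1(a), $g$ is holomorphic on $\Omega$, and $zg(z)\to-\ell(h)$ as $z\to\infty$. Also, $g$ is real on $\overline{\mathbb R}\setminus E$.

*Step 1: a majorant for $\widehat\sigma$.* Let $\sigma=\sigma_+-\sigma_-$ be the Jordan decomposition. Put $m_\pm=\sigma_\pm(E)$, so that $m_++m_-=m$. Each of $\widehat{\sigma_\pm}$ either maps the upper half-plane $\mathbb C_+$ into itself or vanishes identically. So each has a holomorphic square root $u_\pm$ on $\mathbb C_+$ with values in the closed first quadrant. Define
$$M=(u_++u_-)^2.$$
The sum $u_++u_-$ lies in the same quadrant. Moreover $|u_++u_-|\ge|u_+-u_-|$, because $\operatorname{Re}(u_+\overline{u_-})\ge0$. Therefore, on $\mathbb C_+$,
$$\operatorname{Im}M\ge0,\qquad |M|\ge|u_+^2-u_-^2|=|\widehat\sigma|.\tag{6}$$

Consider the holomorphic function $N=M-g$ on $\mathbb C_+$ and the set
$$T=\{s>0:\ -is\in N(\mathbb C_+)\}.$$
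We show that $T$ is nonempty and open, and that it has a largest element. This is a contradiction.

*Step 2: $T$ is nonempty and open.* Let $z\to\infty$ in the sector $\pi/4\le\arg z\le3\pi/4$. Then $z\,\widehat{\sigma_\pm}(z)\to-m_\pm$, so $zM(z)\to-(\sqrt{m_+}+\sqrt{m_-})^2$. Hence
$$zN(z)\to\kappa:=\ell(h)-(\sqrt{m_+}+\sqrt{m_-})^2\ \ge\ \ell(h)-2m>0.$$
Thus $R\,N(Re^{i\theta})\to\kappa e^{-i\theta}$ as $R\to\infty$, uniformly for $\pi/4\le\theta\le3\pi/4$. On such an arc with $R$ large, $\operatorname{Im}N$ is negative and $\operatorname{Re}N$ changes sign. So $T$ is nonempty and $N$ is nonconstant. By the open mapping theorem, $T$ is open.

*Step 3: $T$ has a largest element.* Suppose that $N(z)=-is$ with $s>0$. Then $g(z)=M(z)+is$, and (6) gives
$$|g(z)|>|M(z)|\ge|\widehat\sigma(z)|,\qquad \operatorname{Im}g(z)\ge s.\tag{7}$$
Since $|g|\le|\widehat\sigma|$ on $V\setminus E$, the first inequality puts $z$ in the compact set $\overline{\mathbb C}\setminus V\subset\Omega$. The function $g$ is bounded there, so the second inequality gives $s_*:=\sup T<\infty$.

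Choose $z_k\in\mathbb C_+$ with $N(z_k)=-is_k$, where $s_k\in T$ and $s_k\to s_*$. Passing to a subsequence, we may assume $z_k\to z_*\in\overline{\mathbb C}\setminus V$. By (7), $\operatorname{Im}g(z_*)\ge s_*>0$. Since $g$ is real on $\overline{\mathbb R}\setminus E$, the point $z_*$ lies in $\mathbb C_+$. Hence $N(z_*)=-is_*$, so $s_*\in T$. ∎

**Lemma 3.** *The extremal function satisfies $|F|\le\cosh G_D$ on $\Omega$.*

*Proof.* Let $\psi(y)=\log|y+\sqrt{y^2-1}|\ge0$ be the Green function of $\overline{\mathbb C}\setminus[-1,1]$ with pole at infinity, extended by zero to $[-1,1]$. It is continuous and subharmonic on $\mathbb C$. Writing $y=(\lambda+\lambda^{-1})/2$ with $|\lambda|=e^{\psi(y)}$ shows that $|y|\le\cosh\psi(y)$.

The function $\psi\circ F-G_D$ is subharmonic on $\Omega\setminus\operatorname{supp}D$ and bounded above near $\operatorname{supp}D$. So it extends subharmonically to $\Omega$. Since $F=F^*$, we have $F(E)\subset[-1,1]$, and the upper limit of $\psi\circ F-G_D$ at each point of $E$ is at most $0$. The maximum principle gives $\psi\circ F\le G_D$, and the claim follows. ∎

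*Proof of Theorem C.* The zeros of $B$ cancel the poles of $F\circ p$, so $Q$ is holomorphic and has character $\chi$. By (2) and Lemma 3,
$$|Q|\le2|B|\cosh(G_D\circ p)=1+|B|^2.$$

The functions $W$ and $B$ have the same character. Hence $W/B=h\circ p$ for a meromorphic function $h$ on $\Omega$ with poles bounded by $D$. We have $|h|\le e^{G_D}$, and $G_D\to0$ at $E$ by regularity. So Lemma 2 applies to $h$.

By (2), $\ell(h)=W(\zeta)/b$ and $Q(\zeta)=2b\,\ell(F)=2bm$. Therefore
$$w(\chi,\zeta)=W(\zeta)=b\,\ell(h)\le2bm=Q(\zeta).\qquad∎$$

## 4. Proof of Theorem A

Assume that $E$ satisfies the hypotheses of Theorem A. Apart from regularity, we need only two facts.

**(i)** *If $\beta_n\to1$ in the character group, there are $e_n\in S(\beta_n)$ with $e_n\to1$ locally uniformly.*

Let $e_n$ be a Widom maximizer for $(\beta_n,\zeta_0)$. By DCT, $e_n(\zeta_0)\to w(1,\zeta_0)=1$. Since $|e_n|\le1$, Montel's theorem and the maximum principle give $e_n\to1$.

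**(ii)** *Every $S(\alpha)$ contains a nonzero function.*

This is Widom's theorem [W2] for Parreau–Widom sets, but it also follows directly from (i). The group $\Gamma$ is free, being the fundamental group of a plane domain. Taking principal $k$-th roots of $\alpha$ on free generators gives characters $\beta_k\to1$ with $\beta_k^k=\alpha$. For large $k$, the function $e_k^k$ is a nonzero element of $S(\alpha)$.

**Lemma 4.** *Let $x=p(\zeta)\in\overline{\mathbb R}\setminus E$. For each character $\alpha$, the Widom maximizer for $(\alpha,\zeta)$ is unique.*

*Proof.* Suppose that $f_1\ne f_2$ are maximizers. Put $f=(f_1+f_2)/2$ and $v=(f_1-f_2)/2$. Then $|f|^2+|v|^2\le1$, and hence
$$|f|+\tfrac12|v|^2\le1.\tag{8}$$
By (ii), choose a nonzero $q\in S(\alpha^{-1})$. The function $qv^2$ is nonzero and has character $\alpha$, so it vanishes to the same finite order $j$ at all points of $p^{-1}(x)$. Therefore
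$$u=qv^2\,(r_x\circ p)^j$$
is holomorphic, has character $\alpha$, and satisfies $u(\zeta)\ne0$.

Choose $\delta\in\mathbb C$ with $\delta u(\zeta)>0$, and so small that $|\delta r_x^j|\le\frac12$ near $E$. The modulus $|f+\delta u|$ descends to a subharmonic function on $\Omega$. By (8) it is at most $1$ near $E$, and hence everywhere. Thus $f+\delta u\in S(\alpha)$, yet its value at $\zeta$ exceeds $w(\alpha,\zeta)$. This is a contradiction. ∎

*Proof of Theorem A.* Put $Q_n=2B_n\cdot(F_n\circ p)$. We must show that $Q_n-W_n\to0$ locally uniformly.

The points $x_n$ lie in a compact subset of $\Omega$, so we may choose their lifts $\zeta_n$ in a compact subset of $\mathbb D$. Also $|W_n|\le1$, and $|Q_n|\le2$ by (4). Hence every subsequence has a further subsequence along which
$$\zeta_n\to\zeta\in\mathbb D,\qquad\chi_n\to\alpha,\qquad Q_n\to Q_\infty,\qquad W_n\to W_\infty,$$
the last two limits being locally uniform. It suffices to prove that $Q_\infty=W_\infty$.

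Both limits have character $\alpha$. By (3), $B_n\to0$ pointwise, so (4) gives $|Q_\infty|\le1$. Thus $Q_\infty$ and $W_\infty$ both belong to $S(\alpha)$.

Let $f$ be the Widom maximizer for $(\alpha,\zeta)$. By (i), choose $e_n\in S(\chi_n\alpha^{-1})$ with $e_n\to1$ locally uniformly. Then $e_nf\in S(\chi_n)$. By (4) and the extremality of $W_n$,
$$Q_n(\zeta_n)\ \ge\ W_n(\zeta_n)\ \ge\ |e_n(\zeta_n)f(\zeta_n)|.$$
In the limit,
$$Q_\infty(\zeta)\ \ge\ W_\infty(\zeta)\ \ge\ f(\zeta)=w(\alpha,\zeta).$$
So $Q_\infty$ and $W_\infty$ are both Widom maximizers for $(\alpha,\zeta)$. They coincide by Lemma 4. ∎

## 5. Proof of Theorem B

This section uses only Lemmas 1 and 3, which do not require regularity.

It suffices to prove both conclusions along a further subsequence of any given subsequence. Both are Möbius invariant. So we may assume that $E\subset\mathbb R$ and $x_n\to\infty$.

**A formula for $F_n$.** For large $n$ there is a real measure $\tau_n$ on $E$, of total variation $1$, such that
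$$F_n\,\widehat{\tau_n}=\widehat{|\tau_n|},\qquad \operatorname{ord}_c\widehat{\tau_n}\ge D_n(c)\quad(c\in\Omega).\tag{9}$$
If $x_n=\infty$, normalize the measure of Lemma 1. Otherwise, apply Lemma 1 in the coordinate $r_{x_n}$, and let $\sigma_n$ be the resulting measure pulled back to $E$. We have
$$\frac1{r_{x_n}(t)-r_{x_n}(z)}=\frac{(x_n-z)(x_n-t)}{t-z},$$
and $x_n-t$ has constant sign on $E$ for large $n$. Let $\tau_n$ be the normalization of $|x_n-t|\,d\sigma_n(t)$. Up to a common nonzero constant, the two transforms in Lemma 1 are then $(x_n-z)\widehat{\tau_n}(z)$ and $(x_n-z)\widehat{|\tau_n|}(z)$. The first vanishes to order $D_n(x_n)+1$ at $x_n$, and to order at least $D_n(c)$ at every other $c$. This gives (9).

**Growth.** The function $\widehat{|\tau_n|}$ has nonzero imaginary part off the real line. So $F_n$ has no non-real zeros. Moreover,
$$\big|\widehat{|\tau_n|}(i)\big|\ge\int\frac{d|\tau_n|(t)}{1+t^2}\ge a:=\min_{t\in E}\frac1{1+t^2}>0.$$

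Let $G_\varepsilon$ be the Green function of the regular domain $U_\varepsilon=\{z:\operatorname{dist}(z,E)>\varepsilon\}\cup\{\infty\}$. For small $\varepsilon$, this domain contains $K\cup\{i\}$. On $U_\varepsilon$ we have $|\widehat{\tau_n}|\le1/\varepsilon$, and by (9) the function
$$\log|\widehat{\tau_n}|+\sum_cD_n(c)\,G_\varepsilon(\cdot,c)$$
is subharmonic. By the maximum principle it is at most $\log(1/\varepsilon)$. Evaluating at $i$ and using (9), we get
$$\frac1n\log|F_n(i)|\ge\frac{\log(a\varepsilon)}n+\int G_\varepsilon(i,c)\,d\mu_n(c).$$
Let $n\to\infty$ and then $\varepsilon\downarrow0$. The domains $U_\varepsilon$ increase to $\Omega$, so $G_\varepsilon\uparrow G$ [R, §4.4]. Hence
$$\liminf_{n\to\infty}\frac1n\log|F_n(i)|\ge\int G(i,c)\,d\mu(c).\tag{10}$$

Now consider
$$H_n(z)=\int G(z,c)\,d\mu_n(c)-\frac1n\log|F_n(z)|.$$
This function is harmonic on $\mathbb C_+$, and it is nonnegative by Lemma 3. Its first term converges locally uniformly to $\int G(z,c)\,d\mu(c)$, because $G$ is continuous on $\mathbb C_+\times K$. By (10), $H_n(i)\to0$. Harnack's inequality then gives $H_n\to0$ locally uniformly. This proves the first assertion on $\mathbb C_+$, and the lower half-plane follows by symmetry.

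**Zeros.** Each $\nu_n$ is a probability measure on $\overline{\mathbb R}$. Interpret $1/(z-t)$ as $0$ at $t=\infty$. Then
$$\frac{F_n'(z)}{nF_n(z)}=\int\frac{d(\nu_n-\mu_n)(t)}{z-t},\qquad z\in\mathbb C\setminus\mathbb R.$$
We use the standard representation
$$G(z,c)=\int\log|z-t|\,\omega(dt,c)-\log|z-c|+C(c),$$
where $C(c)$ does not depend on $z$, and the term $\log|z-c|$ is omitted if $c=\infty$. Locally uniform limits of harmonic functions may be differentiated. Applying $2\,\partial/\partial z$ to the first assertion therefore gives
$$\int\frac{d(\nu_n-\mu_n)(t)}{z-t}\to\int\frac{d(\rho-\mu)(t)}{z-t}.$$
Since $\mu_n\to\mu$, every weak limit point of $(\nu_n)$ has the same Cauchy transform as $\rho$. By Stieltjes inversion it agrees with $\rho$ on $\mathbb R$. Both are probability measures on $\overline{\mathbb R}$, so they are equal. Hence $\nu_n\to\rho$. ∎
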